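\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,upref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\fre}{{\mathfrak e}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\tA}{\mathrm{2A}}
\newcommand{\tB}{\mathrm{2B}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

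\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title[Maximal finite abelian subgroups of $E_8$]{A short classification of the maximal finite abelian subgroups of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Draper and Elduque that the simple algebraic group of type $E_8$, over an algebraically closed field of characteristic $0$, has exactly seven conjugacy classes of maximal finite abelian subgroups. Each such subgroup is placed inside a central product of special linear groups, where it is determined by an alternating bicharacter. No classification of elementary abelian subgroups is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Patera and Zassenhaus \cite{PZ}, fine gradings on a simple Lie algebra have been studied through the maximal diagonalizable subgroups of its automorphism group (see \cite{EK13}). The finite ones correspond to the fine gradings whose neutral component is zero. For the Lie algebra $\fre_8$ they were determined by Draper and Elduque \cite{DE}, whose list has recently been applied to splitting fields of torsors in \cite{ORS}.

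The proof in \cite{DE} takes four of the seven subgroups from Griess's classification of elementary abelian subgroups \cite{Griess} (for $p=2$ see also \cite{Adams}). The other three come from separate studies of one automorphism of order $6$ and two of order $4$. The last of these uses Brauer invariants of modules over graded Lie algebras, half-spin modules, and the classification of gradings in type $D$. For compact groups, Yu \cite{Yu} classifies a wider family of abelian subgroups, treating the $2$-groups by means of earlier classifications of Klein four subgroups and elementary abelian $2$-subgroups.

\smallskip

Our purpose is to prove the whole theorem, elementary abelian cases included, with none of these tools.

\begin{theorem}[Draper--Elduque]\label{th:main}
Over an algebraically closed field $\FF$ of characteristic $0$, the simple algebraic group of type $E_8$ has exactly seven conjugacy classes of maximal finite abelian subgroups, one for each of the following isomorphism types:
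\begin{romanenumerate}
\item $\ZZ_2^9$, $\ZZ_2^8$, $\ZZ_3^5$ and $\ZZ_5^3$;
\item $\ZZ_6^3$, $\ZZ_4^3\times\ZZ_2^2$ and $\ZZ_4\times\ZZ_2^6$.
\end{romanenumerate}
\end{theorem}

We show that every such subgroup lies in a subgroup of type
\[
A_8,\qquad 2A_4,\qquad A_5+A_2+A_1\qquad\text{or}\qquad 8A_1,
\]
where the problem becomes one about alternating forms. Each of the first three types gives one class. The main point is that \emph{all} the $2$-groups lie in $8A_1$ (Theorem~\ref{th:frame}), so that a single computation over the field of two elements yields the other four classes, their existence included.

Several ingredients are borrowed. Lemma~\ref{le:basic} and the use of Kac's list are as in \cite{DE}, and the order $6$ case is the argument of that paper in a different language. Commutators in a covering group are used as in \cite{BFM,Yu}, and summing traces is a standard device. Commuting copies of $\SL_2$ were applied to $2$-subgroups by Cohen and Seitz \cite{CSe}. The description of $\fre_8$ by eight copies of $\frsl_2$ and the Hamming code appears in \cite{CE} and is used for gradings in \cite{DEK}. The count of diagonal elements in Lemma~\ref{le:d} is the one underlying \cite{Wood}.

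\smallskip

Let us fix the notation. Put $\frg=\fre_8$ and $G=\Aut(\frg)$. A subgroup of $G$ is \emph{maximal finite abelian} if it is maximal among the finite abelian subgroups. By Lemma~\ref{le:basic}, this is the same as being a maximal diagonalizable subgroup which is finite. Fixed subalgebras are denoted by superscripts, $\tr$ is the trace on $\frg$, and $\mu_n$ is the group of $n$th roots of unity.

Section~\ref{se:division} recalls the projective representations of finite abelian groups, and Section~\ref{se:finite} sets up the translation into bicharacters. Section~\ref{se:odd} treats the subgroups that are not $2$-groups. The $2$-groups are placed inside $8A_1$ in Section~\ref{se:frames}, classified in Section~\ref{se:hamming}, and written down in Section~\ref{se:models}.

Throughout, \emph{$\FF$ is algebraically closed of characteristic $0$}.

\section{Division gradings. Bicharacters}\label{se:division}

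Let $A$ be a finite abelian group and $\rho\colon A\to\PGL(V)$ a homomorphism. Lifts $X_a\in\GL(V)$ of the elements $\rho(a)$ satisfy
\[
X_aX_b=\beta(a,b)X_bX_a
\]
for an alternating bicharacter $\beta\colon A\times A\to\FF^\times$. Write $\rad\beta=\{a:\beta(a,A)=1\}$. The lifts in $\SL(V)$ form a finite group, so $V$ is completely reducible. The following classical lemma amounts to the classification of division gradings on matrix algebras \cite[\S 2.2]{EK13}.

\begin{lemma}\label{le:division}
\begin{romanenumerate}
\item $V$ is irreducible if and only if $\frsl(V)^A=0$. In that case $\ker\rho=\rad\beta$ and $[A:\rad\beta]=(\dim V)^2$.
\item Every alternating bicharacter on $A$ comes from an irreducible $\rho$, which is unique up to conjugation.
\end{romanenumerate}
\end{lemma}
\begin{proof}
(i) The equivalence and the equality $\ker\rho=\rad\beta$ follow from Schur's Lemma. If $V$ is irreducible, the $X_a$ with $a\in A/\rad\beta$ span $\End(V)$. They are linearly independent, being eigenvectors for distinct characters of $A$.

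(ii) We may assume $\rad\beta=1$. Then $A$ is an orthogonal product of subgroups $\langle a_j,b_j\rangle\cong\ZZ_{l_j}^2$, with $\beta(a_j,b_j)$ of order $l_j$. Lifts can be scaled so that $X_{a_j}^{l_j}=X_{b_j}^{l_j}=1$. These relations and the commutation rules define the algebra $\bigotimes_jM_{l_j}(\FF)$, which has exactly one irreducible module.
\end{proof}

\section{Finite order automorphisms}\label{se:finite}

We shall use three standard facts about $G$.

\smallskip

\noindent\textbf{(F1)} The centralizer of a finite abelian subgroup $Q$ has a reductive identity component, with Lie algebra $\frg^Q$. The centralizer of an element of finite order is connected, because $G$ is simply connected. (See \cite[Theorems 2.2 and 2.11]{Hum}.)

\smallskip

\noindent\textbf{(F2)} The elements $\theta\ne\id$ of finite order with $\frg^\theta$ semisimple form eight conjugacy classes \cite[\S 8.6]{Kac}:
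\[
\begin{array}{c|l}
\text{order}&\text{type of $\frg^\theta$ (dimension)}\\ \hline
2&E_7+A_1\ (136),\quad D_8\ (120)\\
3&E_6+A_2\ (86),\quad A_8\ (80)\\
4&A_7+A_1\ (66),\quad D_5+A_3\ (60)\\
5&2A_4\ (48)\\
6&A_5+A_2+A_1\ (46)
\end{array}
\]

\smallskip

\noindent\textbf{(F3)} The root lattice $L$ of $\frg$ is even and unimodular, and the roots are its vectors of norm $(\alpha|\alpha)=2$. Let $H\leq G$ be connected and semisimple of rank $8$, with Lie algebra $\frh$ and root lattice $R\subseteq L$, and write $H=S/N$ with $S$ simply connected. Then $Z(S)\cong R^*/R$, where $R^*$ is the dual lattice, and $N$ corresponds to $L/R$. In particular,
\[
|N|=|Z(H)|=|Z(S)|^{1/2}.
\]

\begin{lemma}\label{le:basic}
Let $Q$ be a maximal finite abelian subgroup of $G$. Then $\frg^Q=0$, $C_G(Q)=Q$, and $\frg^\theta$ is semisimple for all $\theta\in Q$. In particular, the exponent of $Q$ is at most $6$, and $\sum_{\theta\in Q}\tr\theta=0$.
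\end{lemma}
\begin{proof}
Every element of finite order commuting with $Q$ lies in $Q$, so no nontrivial torus commutes with $Q$. By (F1), $\frg^Q=0$ and $C_G(Q)$ is finite, hence equal to $Q$. For $\theta\in Q$, the connected reductive group $C_G(\theta)$ contains $Q$, so its central torus is trivial. The rest follows from (F2) and from $\sum_{\theta\in Q}\tr\theta=|Q|\dim\frg^Q$.
\end{proof}

Now take $H=S/N$ as in (F3), and suppose that $S=\prod_i\SL(V_i)$, with $\dim V_i=n_i$. Then $N\leq\prod_i\mu_{n_i}$ and $H/Z(H)=\prod_i\PGL(V_i)$. Call a finite abelian subgroup $Q\leq H$ \emph{special} if $Z(H)\leq Q$ and $\frh^Q=0$. For such a subgroup, commutators of lifts to $S$ define an alternating bicharacter
\[
\beta=(\beta_i)\colon A\times A\to N,\qquad A=Q/Z(H).
\]
A pair $(A,\beta)$, formed by a finite abelian group and an $N$-valued alternating bicharacter, will be called \emph{admissible} if
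\[
\bigcap_i\rad\beta_i=1\qquad\text{and}\qquad [A:\rad\beta_i]=n_i^2\quad\text{for all $i$.}
\]
It is \emph{maximal} if it is not the restriction of an admissible pair to a proper subgroup.

\begin{proposition}\label{pr:dictionary}
The assignment $Q\mapsto(A,\beta)$ is a bijection from the $H$-conjugacy classes of special subgroups to the isomorphism classes of admissible pairs. If $C_G(Z(H))=H$, then the maximal pairs correspond to the maximal finite abelian subgroups of $G$ contained in $H$.
\end{proposition}
\begin{proof}
The pair of a special subgroup is admissible by Lemma~\ref{le:division}(i). Conversely, given an admissible pair, Lemma~\ref{le:division} provides irreducible homomorphisms $A\to\PGL(V_i)$ with bicharacters $\beta_i$, each unique up to conjugation. Together they embed $A$ in $H/Z(H)$. The preimage of $A$ in $H$ is abelian, because $\beta$ takes values in $N$, and so it is special. This gives the bijection.

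If the restriction of $\beta$ to a subgroup of $A$ is admissible, then each $V_i$ stays irreducible under that subgroup, by the dimension formula. Hence maximal pairs correspond to maximal special subgroups. Finally, a maximal finite abelian subgroup of $G$ lying in $H$ is special, by Lemma~\ref{le:basic}; and if $C_G(Z(H))=H$, any finite abelian subgroup of $G$ containing a special subgroup is again special.
\end{proof}

\section{Automorphisms of order $3$, $5$ and $6$}\label{se:odd}

Let $Q$ be a maximal finite abelian subgroup which is not a $2$-group. Its exponent is $3$, $5$ or $6$. An element of order $3$ with fixed subalgebra $E_6+A_2$ has trace $86-81=5$, and the traces on $Q$ add up to $0$. So in every case $Q$ contains an element $\theta$ for which $H=C_G(\theta)$ has type $A_8$, $2A_4$ or $A_5+A_2+A_1$. Note that $Q\leq H$, and that $C_G(Z(H))=H$ because $\theta\in Z(H)$.

\begin{theorem}\label{th:odd}
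The maximal finite abelian subgroups of $G$ which are not $2$-groups form three conjugacy classes, with isomorphism types $\ZZ_3^5$, $\ZZ_5^3$ and $\ZZ_6^3$.
\end{theorem}
\begin{proof}
Let $H$ be any of the three groups above, let $\SL_n$ be the first factor of $S$, and let $m=|N|=|Z(H)|$. Thus $(n,m)=(9,3)$, $(5,5)$ or $(6,6)$.

We claim that $N$ projects isomorphically onto $\mu_m\leq\SL_n$, and onto the center of each of the other factors. This is clear for $A_8$. For $k\leq6$, the nonzero classes of $A_{k-1}^*/A_{k-1}$ contain vectors of norm $j(k-j)/k<2$, so they are not in $L/R$. Hence, for the other two types, $N$ meets each factor of $S$ trivially. Each prime $p$ dividing $m$ divides the order of the center of exactly two factors, so the subgroup of order $p$ in $N$ projects nontrivially to both. The claim follows.

Therefore an admissible pair is determined by $\beta_1$, which is a nondegenerate $\mu_m$-valued alternating bicharacter on a group $A$ of order $n^2$. As $m$ is squarefree, the Sylow subgroups of $A$ are symplectic spaces over prime fields. So there is exactly one such $(A,\beta_1)$ up to isomorphism, with $A=\ZZ_3^4$, $\ZZ_5^2$ or $\ZZ_6^2$. It does give an admissible pair: for $i\neq1$, the claim shows that $\rad\beta_i$ consists of the $n_i$th powers in $A\cong\ZZ_n^2$, so it has index $n_i^2$.

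Being the only admissible pair, it is maximal. By Proposition~\ref{pr:dictionary}, $H$ contains exactly one class of maximal finite abelian subgroups of $G$. Their order is $mn^2=3^5$, $5^3$ or $6^3$, and the bound on the exponent in Lemma~\ref{le:basic} gives the isomorphism type.
\end{proof}

\section{Order $2$ automorphisms. Frames}\label{se:frames}

A \emph{frame} is a set of eight pairwise commuting subalgebras of $\frg$ isomorphic to $\frsl_2$. A subgroup of $G$ \emph{fixes} the frame if it leaves each of the eight subalgebras invariant. This section shows that the $2$-groups we are looking for fix frames.

Denote by $\tA$ and $\tB$ the classes of involutions with fixed subalgebras $E_7+A_1$ and $D_8$. Their traces are $24$ and $-8$. For $x\in\tA$, let $\frs_x$ be the ideal of type $A_1$ in $\frg^x$. For $\theta\in\tB$, write $\frg^\theta=\frso(V)\cong\wedge^2V$, with $\dim V=16$.

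\begin{lemma}\label{le:involutions}
Let $x\in\tA$, and let $y\neq x$ be an involution that commutes with $x$ and acts trivially on $\frs_x$. Then exactly one of $y$ and $xy$ lies in $\tA$. If $y\in\tA$, then $\frs_x$ and $\frs_y$ are the two simple ideals of $\frso(W)\subseteq\frso(V)=\frg^{xy}$, for a nondegenerate $4$-dimensional subspace $W$ of $V$. In particular, they commute.
\end{lemma}
\begin{proof}
Since $C_G(x)$ is connected, $x$ and $y$ lie in a maximal torus. The involutions of this torus are the maps $\tau_\lambda$, for $0\neq\lambda\in L/2L$, acting by $(-1)^{(\lambda|\gamma)}$ on the root space $\frg_\gamma$. Recall that every nonzero class in $L/2L$ contains a root or a sum of two orthogonal roots, and that any two orthogonal roots are conjugate under the Weyl group to $\varepsilon_1-\varepsilon_2$, $\varepsilon_1+\varepsilon_2$, in the usual coordinates.

For a root $\alpha$, the involution $\tau_\alpha$ is in $\tA$, and its ideal $A_1$ has roots $\pm\alpha$. The involution $\tau_{2\varepsilon_1}$ is in $\tB$, and its fixed subalgebra has roots $\pm\varepsilon_i\pm\varepsilon_j$. Thus $\tau_\lambda\in\tA$ if and only if $(\lambda|\lambda)\equiv2\pmod 4$.

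Write $x=\tau_\alpha$, with $\alpha$ a root, and $y=\tau_\lambda$. By hypothesis $(\alpha|\lambda)$ is even, so the norms of $\lambda$ and $\lambda+\alpha$ differ by $2$ modulo $4$. This proves the first assertion. If $\lambda$ is a root, it is orthogonal to $\alpha$, and we may take $\alpha,\lambda=\varepsilon_1\mp\varepsilon_2$. These are the roots of the standard $\frso_4$ in $\frso_{16}$.
\end{proof}

For the rest of the section, $Q$ is a maximal finite abelian subgroup which is a $2$-group, and $\Omega=\{x\in Q:x^2=\id\}$. If $x\in Q\cap\tA$, then $Q$ acts on $\frs_x$ with no nonzero fixed element. By Lemma~\ref{le:division}, the kernel $K_x$ of this action has index $4$ in $Q$. It contains $x$.

\begin{lemma}\label{le:2B}
$Q$ contains an element of $\tB$.
\end{lemma}
\begin{proof}
Suppose not, and take $x\in Q\cap\tA$. By Lemma~\ref{le:involutions}, $x$ is the only involution in $K_x$. Hence $|\Omega|\leq8$, and $|Q|\leq64$ because the exponent is at most $4$. If $y\in Q$ has order $4$, then $\frg^y$ is a semisimple subalgebra of full rank in $\frg^{y^2}$, of type $E_7+A_1$, so it has an ideal $A_1$. By (F2), $\dim\frg^y=66$, and $\tr y=66-(136-66)=-4$. The traces on $Q$ then add up to at least $248+24-4\cdot62>0$, a contradiction.
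\end{proof}

Let $\theta\in Q\cap\tB$. By (F1) and (F3), $C_G(\theta)/\langle\theta\rangle=\PSO(V)$. Let $\tilde Q\leq\SO(V)$ be the preimage of $Q/\langle\theta\rangle$. Its commutators are $\pm1$, so $\tilde Q/Z(\tilde Q)$ is an elementary abelian quotient of $Q$. By Lemma~\ref{le:division}, all irreducible $\tilde Q$-submodules of $V$ have the same dimension $d=d(\theta)$, given by
\[
d^2=[\tilde Q:Z(\tilde Q)].
\]
Every irreducible submodule $U$ is nondegenerate. Otherwise it would be totally isotropic, $V$ would contain $U\oplus U^*$, and $\tilde Q$ would fix a nonzero element of $U\otimes U^*\subseteq\wedge^2V$. So every submodule of $V$ is an orthogonal sum of irreducible ones.

\begin{lemma}\label{le:d}
If $d(\theta)$ is $2$ or $4$, then $Q$ fixes a frame. Otherwise $|\Omega|\geq64$.
\end{lemma}
\begin{proof}
For the first part it suffices to write $V$ as an orthogonal sum of four $4$-dimensional submodules $W_i$ on which $\tilde Q$ acts with determinant $1$. The simple ideals of the algebras $\frso(W_i)$ then form a frame fixed by $Q$. Decompose $V$ into orthogonal irreducible summands. On each summand $U$, the elements of $Z(\tilde Q)$ act as $\pm1$, so with determinant $1$.

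Let $d=4$. A noncentral $g\in\tilde Q$ is conjugate to $-g$ and has central square. Its eigenvalues on $U$ are thus $\zeta,\zeta,-\zeta,-\zeta$ with $\zeta^4=1$, and its determinant on $U$ is $1$. So the four summands will do.

Let $d=2$. The determinant on $U$ is a character of $\tilde Q/Z(\tilde Q)\cong\ZZ_2^2$, and it is nontrivial because $\wedge^2U$ is not fixed. The product of these eight characters is trivial, so the multiplicities of the three nontrivial characters have the same parity. They add up to $8$, so they are even. Now pair off summands with equal characters.

For the second part it suffices to find an elementary abelian quotient of $Q$ of order at least $64$. If $d\geq8$, take $\tilde Q/Z(\tilde Q)$. If $d=1$, then $Q/\langle\theta\rangle$ lies in the group $D\cong\ZZ_2^{14}$ of the elements of $\PSO(V)$ that are diagonal in a suitable orthonormal basis. Commutators in $C_G(\theta)$ give an alternating form $D\times D\to\langle\theta\rangle$. By the maximality of $Q$, the subspace $Q/\langle\theta\rangle$ is maximal totally isotropic, so its order is at least $2^7$.
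\end{proof}

\begin{theorem}\label{th:frame}
Every maximal finite abelian subgroup $Q$ of $G$ which is a $2$-group fixes a frame.
\end{theorem}
\begin{proof}
By Lemmas~\ref{le:2B} and \ref{le:d}, we may assume that $d(\theta)\neq2,4$ for all $\theta\in Q\cap\tB$, and that $|\Omega|\geq64$. The sum of the traces on $\Omega$ is nonnegative, while $248-8\cdot63<0$, so $\Omega$ contains some $x\in\tA$. Choose a subgroup $E\leq\Omega\cap K_x$ of order $16$ containing $x$. By Lemma~\ref{le:involutions}, $E$ has eight elements in $\tA$, one in each coset of $\langle x\rangle$.

Let $y\neq x$ be one of them, and put $\theta=xy$. The subspace $W=(\frs_x+\frs_y)V$ of Lemma~\ref{le:involutions} is a $\tilde Q$-submodule, so $d(\theta)\leq4$, and hence $d(\theta)=1$. Thus $\tilde Q$ is diagonal in an orthonormal basis $w_1,\dots,w_4$ of $W$. The two ideals of $\frso(W)\cong\wedge^2W$ are spanned by
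\[
w_1\wedge w_2\pm w_3\wedge w_4,\qquad w_1\wedge w_3\pm w_4\wedge w_2,\qquad w_1\wedge w_4\pm w_2\wedge w_3,
\]
with one sign for each ideal. A diagonal map is trivial on either ideal exactly when it fixes all $w_i\wedge w_j$. Therefore $K_y=K_x$.

So $E$ acts trivially on all eight subalgebras $\frs_y$, $y\in E\cap\tA$. By Lemma~\ref{le:involutions} they commute pairwise, and each of them is invariant under $Q$.
\end{proof}

\section{The $2$-groups. The Hamming code}\label{se:hamming}

The sum $\frh$ of the members of a frame is semisimple of rank $8$, with orthogonal roots $\pm\alpha_v$, one pair for each member $\frs_v$. In the notation of (F3), $S=\SL_2^8$ and $N$ is a $4$-dimensional subspace of $R^*/R=\ZZ_2^8$. A word of weight $k$ is represented by a vector of norm $k/2$, so all weights in $N$ are multiples of $4$. The only such code is the extended Hamming code. That is, \emph{the frame can be indexed by $v\in\ZZ_2^3$ so that $N$ is the space of affine functions $\ZZ_2^3\to\ZZ_2$}.

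Given two frames indexed in this way, the isometry $\alpha_v\mapsto\alpha'_v$ matches the root lattices of $\frg$, and hence the root systems. So some element of $G$ takes $\frs_v$ to $\frs'_v$ for all $v$. Thus all frames are conjugate, and every affine permutation of the indices is induced by an element of $G$.

An element of $G$ which fixes the frame lies in $H$. Indeed, all automorphisms of $\frsl_2$ are inner, so after multiplying by an element of $H$ it is the identity on $\frh$, and then it lies in a maximal torus of $H$. Since $Z(H)$ contains the involutions $\tau_{\alpha_v}$, whose ideals $A_1$ are the $\frs_v$, it follows that $C_G(Z(H))=H$. By Theorem~\ref{th:frame} and Proposition~\ref{pr:dictionary}, we only have to list the maximal admissible pairs for $H$, up to affine permutations of the indices.

\smallskip

In an admissible pair, each $A/\rad\beta_v$ is isomorphic to $\ZZ_2^2$, so $A$ is a vector space over $\ZZ_2$. In additive notation, an admissible pair is therefore an \emph{affine map}
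\[
\ZZ_2^3\longrightarrow\wedge^2A^*,\qquad v\mapsto\beta_v,
\]
\emph{whose values are forms of rank $2$ with no common radical}. Each value can be written as $f\wedge g$, and it determines the \emph{plane} $\langle f,g\rangle\subseteq A^*$. Two affine maps on $\ZZ_2^3$ with the same image differ by an affine permutation, so all that matters is the affine subspace $\cX=\{\beta_v:v\in\ZZ_2^3\}$.

Write $v=(s,t,u)$, and $e_{ij}=e_i\wedge e_j$ for a basis $e_1,e_2,\dots$ of $A^*$.

\begin{proposition}\label{pr:pairs}
Up to isomorphism and affine permutations of the indices, the maximal admissible pairs are the following four:
\begin{romanenumerate}
\item $\dim A=5$ and $\beta_{(s,t,u)}=e_1\wedge(e_2+se_3+te_4+ue_5)$;
\item $\dim A=4$ and, for $(\epsilon,\delta)=(0,0)$, $(1,0)$ or $(1,1)$,
\[
\beta_{(s,t,0)}=e_1\wedge(e_2+\epsilon se_3+\delta te_4),\qquad
\beta_{(s,t,1)}=(e_3+\delta te_1)\wedge(e_4+\epsilon se_1).
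\]
\end{romanenumerate}
\end{proposition}
\begin{proof}
These pairs are admissible; note that in (ii)
\[
\beta_{(s,t,u)}=e_{12}+u(e_{12}+e_{34})+\epsilon se_{13}+\delta te_{14}.
\]
For an arbitrary admissible pair there are three possibilities.

\smallskip

\emph{Case a) All the planes contain a vector $f\neq0$.} Choose $a\in A$ with $f(a)=1$. Then $\beta_v=f\wedge\beta_v(a,\cdot)$. The second factor is affine in $v$, say $g_2+sg_3+tg_4+ug_5$. The map $(f,g_2,\dots,g_5)\colon A\to\ZZ_2^5$ embeds our pair in (i).

\smallskip

\emph{Case b) Two of the planes meet trivially.} Write the two forms as $e_{12}$ and $e_{34}$, with $e_1,\dots,e_4$ independent, and put $\omega=e_{12}+e_{34}$. For $\gamma\in\cX$ we have $\gamma+\omega\in\cX$. So $\rad\gamma\cap\rad(\gamma+\omega)$ has codimension at most $4$, and it lies in $\rad\omega$, which has codimension $4$. Thus $\rad\omega\subseteq\rad\gamma$ for all $\gamma\in\cX$, and $\dim A=4$.

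Write $\cX=e_{12}+Y=e_{34}+Y$, with $Y$ a linear subspace. Let $y=be_{12}+ce_{34}+M$ be in $Y$, where $M\in\langle e_{13},e_{14},e_{23},e_{24}\rangle$ is regarded as a $2\times2$ matrix. The Pfaffians of $e_{12}+y$ and $e_{34}+y$ vanish:
\[
(b+1)c+\det M=0=b(c+1)+\det M.
\]
Hence $b=c$ and $\det M=0$. So $Y=\langle\omega\rangle\oplus Y_0$, where $Y_0$ is a linear space of matrices of rank at most $1$. The nonzero matrices in such a space have a common row space or a common column space. After changing bases in the two planes, and swapping the planes if needed, $Y_0$ is $0$, $\langle e_{13}\rangle$ or $\langle e_{13},e_{14}\rangle$. These are the pairs in (ii).

\smallskip

\emph{Case c) Any two planes meet nontrivially, but no nonzero vector lies in all of them.} Then three of the planes form a triangle of lines in the projective space of $A^*$, and any line meeting its three sides lies in their span. Hence $\dim A=3$. The affine subspace $\cX$ of $\wedge^2A^*\cong\ZZ_2^3$ has more than two points and misses $0$, so it is an affine plane not containing $0$. The group $\GL(A)$ is transitive on such affine planes. One of them, $\{e_{12},e_{23}\}+\langle e_{13}\rangle$, is obtained by restricting (ii), with $(\epsilon,\delta)=(1,0)$, to the hyperplane $e_2=e_4$. So our pair is not maximal.

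\smallskip

Finally, (i) is maximal because $\dim A\leq5$ in all cases. A pair extending one of those in (ii) falls under Case b), so it has dimension $4$. Hence these are maximal too.
\end{proof}

\section{Models of the $2$-groups}\label{se:models}

It remains to identify the four subgroups given by Proposition~\ref{pr:pairs}. Take $\bi,\bj\in\SL_2(\FF)$ with $\bi^2=\bj^2=-1$ and $\bk=\bi\bj=-\bj\bi$. If $\beta_v=f_v\wedge g_v$, the corresponding subgroup $Q$ of $H=\SL_2^8/N$ is generated by $Z(H)\cong\ZZ_2^4$ and the elements $\bigl(\bi^{f_v(a)}\bj^{g_v(a)}\bigr)_v$, with $a$ running over the basis of $A$ dual to $e_1,e_2,\dots$. Ordering the indices by $s+2t+4u$, we get these generators:
\[
\begin{array}{c|c|c|c}
\text{(i)}&\text{(ii)},\ (0,0)&\text{(ii)},\ (1,0)&\text{(ii)},\ (1,1)\\ \hline
\bi\bi\bi\bi\ \bi\bi\bi\bi&\bi\bi\bi\bi\ 1111&\bi\bi\bi\bi\ 1\bj1\bj&\bi\bi\bi\bi\ 1\bj\bi\bk\\
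\bj\bj\bj\bj\ \bj\bj\bj\bj&\bj\bj\bj\bj\ 1111&\bj\bj\bj\bj\ 1111&\bj\bj\bj\bj\ 1111\\
1\bj1\bj\ 1\bj1\bj&1111\ \bi\bi\bi\bi&1\bj1\bj\ \bi\bi\bi\bi&1\bj1\bj\ \bi\bi\bi\bi\\
11\bj\bj\ 11\bj\bj&1111\ \bj\bj\bj\bj&1111\ \bj\bj\bj\bj&11\bj\bj\ \bj\bj\bj\bj\\
1111\ \bj\bj\bj\bj&&&
\end{array}
\]

\begin{theorem}\label{th:two}
The maximal finite abelian subgroups of $G$ which are $2$-groups form four conjugacy classes, represented by the columns above. Their isomorphism types are, in this order, $\ZZ_2^9$, $\ZZ_2^8$, $\ZZ_4\times\ZZ_2^6$ and $\ZZ_4^3\times\ZZ_2^2$.
\end{theorem}
\begin{proof}
By Section~\ref{se:hamming}, these four groups are maximal finite abelian, and every such $2$-group is conjugate to one of them. Their orders are $2^9$, $2^8$, $2^8$ and $2^8$, and their exponents divide $4$. So the isomorphism type is determined by the order of the subgroup of squares. The square of a generator is the class in $Z(H)=\ZZ_2^8/N$ of the binary word marking its entries different from $1$.

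In the first two columns all these words lie in $N$. In the third column, the nontrivial squares are the classes of $0000\,0101$ and $0101\,0000$, which coincide. In the fourth they are the classes of $0000\,1000$, $0101\,0000$ and $0011\,0000$. These are independent, since any nontrivial sum of the three words has weight $1$, $2$ or $3$. The subgroups of squares thus have orders $1$, $1$, $2$ and $8$. This gives the stated types, and shows that no two of the groups are conjugate.
\end{proof}

Theorems~\ref{th:odd} and \ref{th:two} together prove Theorem~\ref{th:main}.

\end{document}
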